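\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zs}{\mathcal{Z}}

\title{An index characterization of learnable Nash equilibrium\\ for any number of players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Nash equilibrium is learnable if it is asymptotically stable under some dynamic in which no player moves against her current payoff. Learnable regular equilibria are known to have index $+1$. The converse is proved for almost every finite game with any number of players, provided that no player has exactly two pure strategies. With three players the proviso is not needed, and with four it cannot be dropped. On these domains almost every game has a learnable equilibrium, and the learnable equilibria are exactly the sustainable ones. The proof contracts a game to simpler ones and merges their stability certificates. When four or more players randomize, it also uses a corrugation argument.

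\bigskip
JEL CLASSIFICATION: C72, C73
\end{abstract}

\section{Introduction}

A prediction about play is more credible if players who keep improving their payoffs can settle on it. \citet{hofbauer} calls an equilibrium \emph{learnable} if it is asymptotically stable under at least one myopic adjustment dynamic in the sense of \citet{swinkels}. \citet{dr} found a topological obstruction: a learnable regular equilibrium has index $+1$. Is this the only obstruction in generic games? The affirmative answers I know of concern two players.

I answer the question for any number of players. In almost every game, index $+1$ implies learnability whenever
\begin{itemize}
\item[(a)] at most three players randomize at the equilibrium, or
\item[(b)] every player who randomizes has at least three pure strategies available.
\end{itemize}
If both conditions fail, the implication can fail on an open set of games. The stabilizing dynamic can be taken smooth, with the Nash equilibria as its only rest points.

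The plan of the proof resembles that of \citet{crescenzi}. He identifies the Nash correspondence by contracting a game to reductions with dummies and doubleton strategy sets, and then merging reductions until the game is recovered. I work with Lyapunov functions, which I call \emph{certificates}. Improving moves can be merged into a dynamic. A certificate survives the restoration of inferior strategies. Certificates for two complementary parts of a game can be merged into one for the whole. With at most three randomizing players, these properties reduce the problem to one-player games and to games with dummies and doubleton strategy sets.

With more players, such small games can be robustly unstable, and another idea is needed. Suppose player $i$ mixes between two strategies. Let $x_i$ measure her mixture and let $g_i$ be the payoff difference between the two. If she has no other strategy, she must move $x_i$ in the direction of $g_i$. If she has a third, inferior strategy with suitably scaled weight $w_i\ge0$, her constraint becomes
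\[
g_i\,\dot x_i\ \ge\ \dot w_i .
\]
She can now store a gain by raising $w_i$, and spend it later on a move against $g_i$. Around a small loop of play she stores $\oint g_i\,dx_i$. Generically there are loops on which this amount is positive for all players at once, so fast small loops can pay for slow motion that would otherwise be forbidden. An autonomous dynamic has no outside clock to time the loops, and must use its own motion as one. This works when the unstable directions can be grouped in pairs, which is what index $+1$ guarantees.

\paragraph{Related work.}
I know the manuscript of \citet{hofbauer} through the accounts of \citet{glp} and \citet{du}. It states the equivalence of learnability and index $+1$ for generic two-player games, and I claim no novelty for that case. It also conjectures that regular games have a learnable equilibrium, which \citet{glp} list as an open question. Corollary~\ref{cor:exist} below proves this for almost every game in the domains above.

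The closest recent result is that of \citet{du}, who proves the equivalence for generic symmetric two-player games with a single population. He constructs a dynamic whose Jacobian is Hurwitz-stable. That route is closed when each player adjusts separately, because the Jacobian of a smooth myopic dynamic at a completely mixed equilibrium then has trace zero.

The static counterpart of the question is settled. A regular equilibrium has index $+1$ if and only if it is \emph{sustainable}, meaning that it can be made unique by adding or deleting inferior replies. This was proved by \citet{vsvs} for two players and by \citet{glp} in general. Other work restricts or enlarges the class of dynamics. \citet{hmc} prove an impossibility result for uncoupled dynamics, and \citet{ts} stabilize completely mixed equilibria by using auxiliary states. Here the dynamic may depend on the game, but it has no auxiliary states.

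Several tools are borrowed. Assembling a feedback from a Lyapunov function goes back to \citet{artstein}, and separating time scales along nested principal minors to \citet{ff}. Lemma~\ref{lem:corr} is a corrugation in the style of \citet{nash} and \citet{gromov}. Using oscillations to move along Lie brackets is standard in control theory; see \citet{coron} for its use in time-varying feedback.

\paragraph{Paper structure.}
Section~\ref{sec:def} fixes notation and states the two known facts on which I rely. Section~\ref{sec:main} develops the consistency properties and proves the characterization. Section~\ref{sec:disc} examines the hypotheses and compares learnability with other notions.

\section{Preliminary definitions}\label{sec:def}

A game $G$ consists of finitely many players, finite sets $S_i$ of pure strategies, and payoff functions $u_i$. Payoffs are extended multilinearly, and $\Sigma$ is the set of mixed profiles. ``Almost every game'' refers to Lebesgue measure on payoffs, with the sets $S_i$ fixed. As in \citet{crescenzi}, a \textbf{reduction} of $G$ restricts each $S_i$ to a non-empty subset, and a player left with one strategy is a \textbf{dummy}. A pure strategy is an \textbf{inferior reply} to $\sigma\in\Sigma$ if it is not a best reply to $\sigma$.

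A direction $v=(v_i)$ is \textbf{feasible} at $\sigma$ if $\sigma+tv\in\Sigma$ for small $t>0$. Player $i$'s \textbf{gain} from it is $u_i(\sigma_i+v_i,\sigma_{-i})-u_i(\sigma)$. A feasible direction is \textbf{improving} if, for each $i$, either $v_i=0$ or the gain of $i$ is positive.

A \textbf{myopic adjustment dynamic} is a Lipschitz vector field $F$ on $\Sigma$ whose values are feasible and give every player a non-negative gain. It is \textbf{strict} if $F_i(\sigma)=0$ when $\sigma_i$ is a best reply and the gain of $i$ is positive otherwise. An equilibrium is \textbf{learnable} if it is asymptotically stable under some myopic adjustment dynamic.

Let $\sigma^*$ be an equilibrium at which player $i$ uses $d_i+1$ strategies, and fix one of them as her reference strategy. Let $x_i\in W_i=\R^{d_i}$ list the deviations from $\sigma_i^*$ of the probabilities of the other $d_i$. Let $g_i\in W_i$ list their payoff advantages over the reference strategy. Put $D=\sum_i d_i$. On the face of $\Sigma$ spanned by the supports, the gain from $v$ is $g_i\cdot v_i$, and
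\[
g(x)=Jx+O(|x|^2).
\]
The \textbf{Jacobian} $J$ belongs to the space $\Zs$ of $D\times D$ matrices whose diagonal blocks $J_{ii}$ vanish. The equilibrium is \textbf{regular} if $J$ is invertible and all unused strategies are inferior replies. Its \textbf{index} is then the sign of $\det(-J)$, which is $+1$ if $D=0$.

I use two known facts.
\begin{itemize}
\item[(F1)] In almost every game all equilibria are regular. They are then finite in number, and their indices sum to $+1$ \citep{harsanyi,ritzberger}.
\item[(F2)] If a component of equilibria is asymptotically stable under a myopic adjustment dynamic, then its index equals its Euler characteristic \citep{dr}. In particular, a learnable regular equilibrium has index $+1$.
\end{itemize}

\section{Dynamic analysis}\label{sec:main}

\subsection{Consistency properties}

A \textbf{certificate} for an equilibrium $\sigma^*$ is a finite family of $C^1$ functions $V_j$, defined near $\sigma^*$, with two properties. First, $V=\max_jV_j$ vanishes at $\sigma^*$ and is positive at all other nearby points of $\Sigma$. Second, at each such point some improving direction $v$ \textbf{lowers} the family, meaning that $dV_j(v)<0$ for every $j$ that is \emph{active}, i.e., attains the maximum.

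\begin{lemma}[Merging moves]\label{lem:moves}
An equilibrium with a certificate is asymptotically stable under a smooth and strict myopic adjustment dynamic.
\end{lemma}

\begin{proof}
Let $h$ be smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$. The field
\[
F^0_i(\sigma)=\sum_{s\in S_i}h\bigl(u_i(s,\sigma_{-i})-u_i(\sigma)\bigr)(s-\sigma_i),
\]
a smooth version of the Brown--von Neumann--Nash dynamic, is strict. Fix a small closed neighborhood $U$ of $\sigma^*$. For $\sigma\in U\setminus\{\sigma^*\}$, take a direction $v$ as in the definition of a certificate, scaled so that $\sigma+v\in\Sigma$. Define
\[
X_i(\rho)=\varepsilon F_i^0(\rho)+
\begin{cases}\sigma_i+v_i-\rho_i&\text{if }v_i\ne0,\\ 0&\text{if }v_i=0.\end{cases}
\]
For small $\varepsilon>0$, the field $X$ is strict and lowers the family on a neighborhood of $\sigma$ that excludes $\sigma^*$. On $\Sigma\setminus U$ use $X=F^0$.

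Choose countably many smooth functions $\chi_k\ge0$, each supported in one of these open sets, whose positivity sets cover $\Sigma\setminus\{\sigma^*\}$. Let $X^k$ be the corresponding fields. If the constants $c_k>0$ decrease fast enough, $F=\sum_kc_k\chi_kX^k$ is smooth. It is strict, and it lowers the family on $U\setminus\{\sigma^*\}$. So $V$ is a strict Lyapunov function for $F$.
\end{proof}

\begin{lemma}[Expansion]\label{lem:expand}
Let $G'$ be a reduction of $G$ obtained by deleting inferior replies to an equilibrium $\sigma^*$. If $\sigma^*$ has a certificate in $G'$, then it has one in $G$.
\end{lemma}

\begin{proof}
Let $m(\sigma)$ be the total weight on deleted strategies. Let $\pi(\sigma)$ be the profile obtained by moving that weight to the players' reference strategies. Replace each $V_j$ by $V_j\circ\pi+m$. Where $m=0$, use the direction available in $G'$. Where $m>0$, use $\pi(\sigma)-\sigma$. This direction is improving near $\sigma^*$, leaves $\pi$ unchanged, and decreases $m$.
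\end{proof}

The third property concerns a \textbf{linear game}, by which I mean an invertible operator $J$ on an orthogonal sum $W=\bigoplus_iW_i$. Its diagonal blocks need not vanish. The gain of $i$ from $v$ at $x$ is $(Jx)_i\cdot v_i$. A certificate for the origin is \textbf{quadratic} if all $V_j$ are quadratic forms.

A direction that works at $x$ also works at nearby points and for nearby payoff vectors. By homogeneity and compactness of the unit sphere, a quadratic certificate is therefore robust:
\begin{equation}\label{eq:robust}
\text{for some }c>0,\text{ it remains valid if $Jx$ is replaced by any $g$ with }|g-Jx|\le c|x|.
\end{equation}

Split each $W_i$ orthogonally as $W_i'\oplus W_i''$, and put $W'=\bigoplus W_i'$ and $W''=\bigoplus W_i''$. Let $J'$ be the compression of $J$ to $W'$. It is invertible exactly when the compression of $J^{-1}$ to $W''$ is. In that case the inverse $J''$ of the latter is the Schur complement of $J'$, and
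\begin{equation}\label{eq:det}
\det(-J)=\det(-J')\det(-J'').
\end{equation}
Thus $J'$ is the game restricted to $W'$, and $J''$ is the game on $W''$ when play in $W'$ is kept in equilibrium.

\begin{lemma}[Merging games]\label{lem:merge}
If $J'$ and $J''$ have quadratic certificates, then so does $J$.
\end{lemma}

\begin{proof}
Write $J=\left(\begin{smallmatrix}J'&E\\E'&*\end{smallmatrix}\right)$ and $y=x'+(J')^{-1}Ex''$. Then $Jx=(J'y,\;E'y+J''x'')$. Take the forms $\Lambda V'_j(y)$ and $V''_k(x'')$, where $\Lambda$ is a large constant.

Let $x\ne0$. If a form of the first kind is active, then $y\neq0$, and some improving $v'\in W'$ lowers the active forms of that kind. If a form of the second kind is active, then $x''\ne0$ and $|y|=O(\Lambda^{-1/2}|x''|)$. By \eqref{eq:robust}, some improving $v''\in W''$ lowers the active forms of that kind. If both kinds are active, use $v'+\varepsilon v''$ with $\varepsilon>0$ small. Gains add, and $v'$ does not affect $x''$.
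\end{proof}

\subsection{At most three randomizing players}

The next lemma covers the games with dummies and doubleton strategy sets at which the contraction will stop.

\begin{lemma}\label{lem:cycle}
Consider a linear game with $m$ one-dimensional players, indexed modulo $m$. Suppose there are $b<1$ and signs $s_i\in\{\pm1\}$ with $\prod_is_i=-1$ such that $|(Jx)_{i-1}-s_ix_i|\le b\|x\|_\infty$ for all $i$ and $x$. Then the game has a quadratic certificate.
\end{lemma}

\begin{proof}
Take the forms $\ell_i^2$, where $\ell_i=x_i-ts_ix_{i-1}$ and $t>0$ satisfies $1-2t>\max\{b,t\}$. Let $x\ne0$. If $i$ is active, then $|x_i|\ge(1-2t)\|x\|_\infty$. Hence $\ell_i$ and $x_i$ have the same sign $r_i$, and $(Jx)_{i-1}$ has sign $s_ir_i$.

Put $v_{i-1}=s_ir_i\lambda_i$ with $\lambda_i>0$ for active $i$, and $v_{i-1}=0$ for the other $i$. This direction is improving. For active $i$,
\[
r_i\,d\ell_i(v)=r_ir_{i+1}s_{i+1}\lambda_{i+1}-t\lambda_i,
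\]
where the first term is absent if $i+1$ is not active. So we only need $t\lambda_i>\lambda_{i+1}$ whenever $i$ and $i+1$ are active and $r_ir_{i+1}s_{i+1}=1$. This cannot occur for every $i$, because $\prod_is_i=-1$. The required inequalities therefore do not form a cycle, and they can be met.
\end{proof}

Multiplying a row or a column of $J$ by a positive number does not affect the existence of a certificate when players are one-dimensional. So the lemma applies to a $1\times1$ matrix $J<0$, and to a $2\times2$ matrix with zero diagonal and $J_{12}J_{21}<0$.

I also need to know that $\Zs$ contains an invertible matrix if and only if
\begin{equation}\label{eq:triangle}
2\max_id_i\le D.
\end{equation}
Necessity follows by counting ranks. For sufficiency, list the coordinates player by player and shift them cyclically by $\max_id_i$ places. Call this permutation matrix $J_0$.

\begin{proposition}\label{prop:three}
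If at most three of the $d_i$ are positive, then almost every $J\in\Zs$ with $\det(-J)>0$ has a quadratic certificate.
\end{proposition}

\begin{proof}
Let $d_1\ge d_2\ge d_3\ge0$ satisfy \eqref{eq:triangle}. We use induction on $D$. The case $D=0$ is trivial, and $(1,1,0)$ has just been covered.

For $(1,1,1)$, put $c_+=J_{12}J_{23}J_{31}$ and $c_-=J_{13}J_{32}J_{21}$, so that $\det(-J)=-(c_++c_-)$. For almost every $J$, we have $0<|c_-|<|c_+|$ after relabeling players if necessary. Then $c_+<0$. Rescale columns and rows so that $|J_{i-1,i}|=1$ and $|J_{i-1,i+1}|=|c_-/c_+|^{1/3}$ for all $i$. Lemma~\ref{lem:cycle} now applies.

Now let $d_1\ge2$ and $K=J^{-1}$. We find a subspace $W''\neq0$ for which $\det(-J'')>0$ and $J''$ has a quadratic certificate.

Suppose first that $d_3=0$. Then $d_1=d_2$, the diagonal blocks of $K$ vanish, and for almost every $J$ the invertible matrices $K_{12}^{\top}$ and $K_{21}$ are not proportional. Choose $\nu_1\in W_1$ such that $K_{12}^\top\nu_1$ and $K_{21}\nu_1$ are independent. Then choose $\nu_2\in W_2$ whose inner products with these two vectors have opposite signs. For $W''=\operatorname{span}(\nu_1,\nu_2)$, the matrix $J''$ has zero diagonal and off-diagonal entries of opposite signs, as required.

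Suppose next that $d_3\ge1$. Then $K_{11}$ is not symmetric for almost every $J$. Since symmetry is an algebraic condition, one example suffices. Let $e_1,\dots,e_D$ be the standard basis, with $J_0e_k=e_{k+d_1}$. The matrix $J_0+\varepsilon e_{d_1+1}e_D^\top$ lies in $\Zs$, and its inverse is $J_0^\top-\varepsilon e_1e_{d_1}^\top+O(\varepsilon^2)$. The first diagonal block of this inverse is not symmetric for small $\varepsilon\ne0$.

If $\nu\cdot K_{11}\nu<0$ for some $\nu\in W_1$, let $W''=\R\nu$, so that $J''<0$. Otherwise let $W''\subseteq W_1$ be a plane on which the compression $K''$ of $K$ is not symmetric. Its symmetric part $H$ is positive semidefinite, so $\det K''>\det H\ge0$. Put $R=(H+\varepsilon\,\mathrm{Id})^{-1}$. For small $\varepsilon>0$, the matrix $K''R$ has trace in $[0,2]$ and determinant above $1$, and hence no real eigenvalue. So $Rx$ and $J''x$ are independent for every $x\ne0$. Some $v$ then has $J''x\cdot v>0>Rx\cdot v$, and $x\cdot Rx$ is a certificate for $J''$.

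In each case $W''$ can be chosen in a non-empty open set of subspaces of its type, and hence in a countable dense set fixed in advance. For fixed $W''$, the map $J\mapsto J'$ is a linear surjection onto the space $\Zs$ of the smaller dimensions. So for almost every $J$, all the countably many matrices $J'$ avoid the null sets given by the induction hypothesis. By \eqref{eq:det}, $\det(-J')>0$. Thus $J'$ has a quadratic certificate, and Lemma~\ref{lem:merge} completes the induction.
\end{proof}

\subsection{Four or more randomizing players}

In the next lemma, the forms $\alpha_i$ are the players' gains, the fields $e$ and $f$ span the loops, and $\theta$ is the clock.

\begin{lemma}[Corrugation]\label{lem:corr}
On a manifold $\Omega$, let one-forms $\alpha_1,\dots,\alpha_n$, a function $\theta$, and vector fields $e,f,Z$ be smooth and satisfy, for all $i$,
\[
\alpha_i(e)=\alpha_i(f)=d\theta(e)=d\theta(f)=0,\qquad d\alpha_i(e,f)>0,\qquad d\theta(Z)>0.
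\]
Suppose that $\alpha_i(Z)>0$ for all $i$ outside a compact set. Then the time-one map $\Phi$ of some compactly supported vector field satisfies $\alpha_i(\Phi_*Z)>0$ on $\Omega$ for all $i$.
\end{lemma}

\begin{proof}
Choose a smooth compactly supported function $\chi$ such that, for all $i$,
\begin{equation}\label{eq:chi}
\alpha_i(Z)+\tfrac12\chi^2\,d\alpha_i(e,f)\,d\theta(Z)>0\quad\text{on }\Omega.
\end{equation}
Put $v_s=\chi\,(e\cos s+f\sin s)$ and $v_s'=\partial_sv_s$. Let $\exp(tv_s)$ be the flow of $v_s$, and put $E(p,s)=\exp(\varepsilon v_s)(p)$. The field $p\mapsto\varepsilon v_{\theta(p)/\varepsilon^2}(p)$ preserves $\theta$, so its time-one map is $\Phi(p)=E(p,\theta(p)/\varepsilon^2)$. For $\alpha=\alpha_i$, at $s=\theta(p)/\varepsilon^2$,
\[
\Phi^*\alpha=E(\cdot,s)^*\alpha+\varepsilon^{-2}\alpha(\partial_sE)\,d\theta .
\]
The first term is $\alpha+O(\varepsilon)$. Since $\alpha(v_s)=\alpha(v_s')=0$, Cartan's formula gives
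\[
(\exp(tv_s)^*\alpha)(v_s')=t\,d\alpha(v_s,v_s')+O(t^2)=t\chi^2d\alpha(e,f)+O(t^2).
\]
By variation of constants,
\[
\alpha(\partial_sE)=\int_0^\varepsilon\bigl(\exp(tv_s)^*\alpha\bigr)(v_s')\Big|_{\exp((\varepsilon-t)v_s)(p)}dt
=\tfrac12\varepsilon^2\chi^2d\alpha(e,f)+O(\varepsilon^3).
\]
These estimates are uniform on the support of $\chi$, and uniform in $s$ by periodicity. So $(\Phi^*\alpha_i)(Z)$ converges uniformly to the left side of \eqref{eq:chi} as $\varepsilon\to0$. Outside the support of $\chi$, the map $\Phi$ is the identity.
\end{proof}

For the rest of this subsection, ignore the players who do not randomize and let $n\ge4$ be the number of those who do. Put $A=\{i:d_i\ge2\}$ and $B=\{i:d_i=1\}$.

\begin{lemma}\label{lem:generic}
For almost every invertible $J\in\Zs$, there is a positive diagonal matrix $P$ such that $J$ and $M=PJ$ have the following properties.
\begin{itemize}
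\item[(a)] The eigenvalues of $M$ are simple and have non-zero real parts. There is at most one non-real pair, and its real part is either negative or greater than every real eigenvalue.
\item[(b)] No $M$-invariant line or plane lies in a subspace $\{x_i=0\}$. For $i\in A$, no $M$-invariant plane meets $\{x_i=0\}$ outside the origin.
\item[(c)] Outside a semialgebraic cone of codimension at least two, every $x$ with $(Jx)_i\ne0$ for all $i\in A$ admits $e,f\in\R^D$ such that
\begin{equation}\label{eq:loop}
\begin{aligned}
(Jx)_i\cdot e_i=(Jx)_i\cdot f_i&=0&&\text{for }i\in A,\\
(Je)_i\cdot f_i-(Jf)_i\cdot e_i&>0&&\text{for all }i.
\end{aligned}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Delete coordinates one at a time, always from a player who has the most, until two remain. Since $n\ge3$, condition \eqref{eq:triangle} holds at every stage. Number the coordinates in the reverse order of deletion. Then for almost every $J$, all leading principal minors of order at least two are non-zero.

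Let $P=\operatorname{diag}(1,1,\varepsilon_3,\dots,\varepsilon_D)$, with rational entries chosen successively very small. The leading $2\times2$ block has two opposite eigenvalues, which are real or purely imaginary. Each further row perturbs the existing simple eigenvalues as little as we like and adds one small non-zero real eigenvalue. If the first pair is real, all eigenvalues are real.

Otherwise, let $\lambda_3$ be the eigenvalue added by the third row. Since the trace is zero, the non-real pair then has real part $-\lambda_3/2$. If $\lambda_3>0$, this is negative. If $\lambda_3<0$, it is positive and exceeds $\lambda_3$ and all eigenvalues added later.

(b) For each rational $P$, the map $J\mapsto PJ$ is an automorphism of $\Zs$. So it suffices to prove (b) for almost every invertible $M\in\Zs$. Fix a subspace $\Pi$ of dimension $k\in\{1,2\}$ and an invertible operator $T$ on it. If the equation $M|_\Pi=T$ has a solution in $\Zs$, it imposes
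\[
\sum\nolimits_jd_j\bigl(k-\dim(\Pi\cap W_j)\bigr)
\]
independent linear conditions on $M$.

If $\Pi$ meets no $W_j$ outside the origin, this number is $kD$, which is also the dimension of the set of all pairs $(\Pi,T)$. The subspaces excluded in (b) have positive codimension in the Grassmannian. They therefore occur only for a null set of $M$.

Suppose $\Pi$ contains a non-zero $y\in W_j$. Then $My\in\Pi$ is non-zero and orthogonal to $W_j$, so $\Pi$ is the plane spanned by $y$ and $My$. If it meets no other $W_l$, the pairs $(\Pi,T)$ depend on at most $D+2$ parameters, against $2D-d_j\ge D+3$ conditions. If it also meets $W_l$, they depend on at most $d_j+d_l$ parameters, against $2D-d_j-d_l>d_j+d_l$ conditions. Again only a null set of $M$ is involved.

(c) First let $\hat J$ be an $n\times n$ matrix with zero diagonal. Consider its off-diagonal entries and, for each triple of players, the polynomial $\hat J_{ij}\hat J_{jk}\hat J_{ki}-\hat J_{ik}\hat J_{kj}\hat J_{ji}$. These polynomials are irreducible and pairwise non-proportional. So at most one of them vanishes outside a set of codimension two. Take $\hat J$ outside that set, and let $\{1,2,3\}$ be a triple whose polynomial is non-zero.

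For $e,f\in\R^n$ supported on this triple, put $a_{ij}=f_ie_j-e_if_j$. The vector $(a_{23},a_{31},a_{12})$ is a cross product and can take any value. The numbers
\[
(\hat Je)_if_i-(\hat Jf)_ie_i=\sum\nolimits_j\hat J_{ij}a_{ij},\qquad i=1,2,3,
\]
depend linearly on it, and the determinant is the triple's polynomial up to sign. So all three can be made positive. Every other row of $\hat J$ has a non-zero entry in the first three columns. After perturbing $e$, we thus have $(\hat Je)_k\ne0$ for all $k>3$. Setting $f_k=\varepsilon(\hat Je)_k$ for $k>3$, with $\varepsilon>0$ small, makes all $n$ numbers positive.

Now fix $g\in\R^D$ with $g_i\ne0$ for $i\in A$. Choose non-zero $\nu_i\in W_i$, orthogonal to $g_i$ if $i\in A$. The map $J\mapsto\hat J=(\nu_i\cdot J_{ij}\nu_j)$ is a linear surjection. Hence \eqref{eq:loop}, with $g$ in place of $Jx$, is solvable for all $J$ outside a set of codimension two. The semialgebraic set of pairs $(J,g)$ for which it is not solvable thus has codimension at least two. So does its fiber over almost every $J$.
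\end{proof}

\begin{proposition}\label{prop:many}
Let $J$ have the properties in Lemma~\ref{lem:generic}, and let $\det(-J)>0$. Let $\sigma^*$ be a regular equilibrium with Jacobian $J$ at which every player in $B$ has an unused strategy. Then $\sigma^*$ has a certificate.
\end{proposition}

\begin{proof}
\emph{Step 1: contraction to a homogeneous model.}
By Lemma~\ref{lem:expand}, we may delete all unused strategies except one for each $i\in B$. Let $w_i$ be the weight on that strategy multiplied by its payoff shortfall at $\sigma^*$. Near $\sigma^*$, the strategy space is $Q=\{z=(x,w):w\ge0\}$. The gain of $i$ is the one-form $g_i\cdot dx_i-c_i\,dw_i$, where
\[
g=Jx+O(|x|^2+|w|),\qquad c_i=1+O(|x|+|w|).
\]
Here and below, terms in $w_i$ are absent for $i\in A$. Define the dilations $\delta_t(x,w)=(tx,t^2w)$, and put $N(z)=|x|^4+|w|^2$. Pull the gain of $i$ back by $\delta_t$ and divide by $t^2$. As $t\to0$, the result converges uniformly on compact sets to
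\[
\alpha_i=(Jx)_i\cdot dx_i-dw_i .
\]

It suffices to find $L>0$ and a smooth function $V>0$ on $\R^{D+|B|}\setminus\{0\}$ with two properties:
\begin{itemize}
\item $V\circ\delta_{e^L}=e^{4L}V$;
\item at each point of $Q\setminus\{0\}$, some direction lowers $V$ and is improving for the gains $\alpha_i$.
\end{itemize}
Indeed, such a direction also works at nearby points of $Q$ and for nearby forms. Finitely many directions thus serve the compact shell $\{z\in Q:1\le N\le e^{4L}\}$ for all forms close to the $\alpha_i$. Their images under $\delta_{e^{-kL}}$, for large integers $k$, serve the true game near $\sigma^*$. Finally, setting $V(0)=0$ gives a $C^1$ function.

\medskip
\emph{Step 2: an improving field.}
For $i\in B$ put $q_i(x)=\frac12(Jx)_i(Mx)_i$, a positive multiple of $(Jx)_i^2$. Fix $\kappa>2\|M\|$, and let $Y$ be the dilation-invariant field
\[
\dot x=Mx,\qquad\dot w_i=q_i(x)-\kappa w_i .
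\]
Then $\alpha_i(Y)=(Jx)_i\cdot(Mx)_i$ for $i\in A$, and $\alpha_i(Y)=q_i+\kappa w_i$ for $i\in B$. So $Y$ is improving on $Q$. All its gains are positive on the open set
\[
\mathcal U=\{z:(Jx)_i\ne0\text{ for }i\in A,\ w_i>0\text{ for }i\in B\}.
\]
Put $h_i(x)=\int_0^\infty e^{-\kappa t}q_i(e^{-tM}x)\,dt$ and $\tilde w=w-h(x)$. In the coordinates $(x,\tilde w)$, the field $Y$ is linear: $\dot x=Mx$ and $\dot{\tilde w}=-\kappa\tilde w$.

Since $\det(-M)>0$, the number of positive real eigenvalues of $M$ is even. Group them in consecutive pairs, and add the non-real pair if its real part is positive. This splits $x$ into components $y_1,\dots,y_k$ in invariant planes $\Pi_1,\dots,\Pi_k$, and a component $y_0$ in the stable subspace. On $\Pi_j$, choose linear coordinates in which $M$ is diagonal or a rotation-dilation. In polar coordinates $y_j=e^\tau(\cos\psi,\sin\psi)$, we have
\[
\dot\psi=a(\psi),\qquad\dot\tau=b(\psi)>0 .
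\]
For a real pair $\lambda<\lambda'$, we have $a=(\lambda'-\lambda)\sin\psi\cos\psi$ and $b\in[\lambda,\lambda']$. For the non-real pair, $a$ and $b$ are constant, and we orient the plane so that $a>0$. By Lemma~\ref{lem:generic}(a), the ranges of $b$ for different planes are disjoint. Give the stable subspace a Euclidean norm whose logarithm decreases along $Y$.

Regard $\Pi_j$ as a subset of $\{\tilde w=0\}$. Lemma~\ref{lem:generic}(b) gives $\Pi_j\setminus\{0\}\subseteq\mathcal U$. For $i\in A$ this holds because $(Jx)_i=0$ is equivalent to $(Mx)_i=0$. For $i\in B$ it holds because $h_i(x)=0$ would put the invariant subspace generated by $x$ inside $\{x_i=0\}$.

\medskip
\emph{Step 3: loops along the planes.}
On $\mathcal U$, the common kernel $\mathcal D$ of the $\alpha_i$ is a distribution of rank $D-|A|\ge4$. Call a plane in $\mathcal D$ \emph{productive} if it has a basis $e,f$ with $d\alpha_i(e,f)>0$ for all $i$. This is an open condition. We have $d\alpha_i(e,f)=(Je)_i\cdot f_i-(Jf)_i\cdot e_i$, where only the $x$-components of $e$ and $f$ enter. So by Lemma~\ref{lem:generic}(c), productive planes exist at all points of $\mathcal U$ outside a dilation-invariant semialgebraic set of codimension at least two.

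On the sphere $\{N=1\}$ each $\Pi_j$ is a circle. By general position, an arbitrarily $C^1$-small diffeomorphism of the sphere, supported in $\mathcal U$, moves these circles off the exceptional set. Extend it to a diffeomorphism $\Psi$ that commutes with the dilations. If it is small enough, then $(\Psi^*\alpha_i)(Y)>0$ on $\mathcal U$.

Replace $\alpha_i$ by $\Psi^*\alpha_i$. This changes nothing outside $\mathcal U$, and a function $V$ for the new forms yields $V\circ\Psi^{-1}$ for the old ones. Productive planes now exist at every point of every $\Pi_j\setminus\{0\}$. Finally, divide the forms by $\sqrt N$. This makes them dilation-invariant, and it changes neither $\mathcal D$ nor any of the signs above.

\medskip
\emph{Step 4: clocks.}
Fix $j$. Near $\Pi_j\setminus\{0\}$ use coordinates $(\psi,\tau,\zeta)$, where $\zeta$ lists $y_l/|y_j|$ for $l\ne j$ and $\tilde w/|y_j|^2$. Dilations are translations in $\tau$. The plane is $\{\zeta=0\}$, and $\dot\zeta=O(|\zeta|)$ along $Y$.

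Take a point of the plane. The tangent space $T\Pi_j$ contains $Y\notin\mathcal D$, so it meets $\mathcal D$ in at most a line. Choose a productive plane $\Gamma$ that does not contain this line, so that $\Gamma\cap T\Pi_j=0$. Since $\mathcal D$ has rank at least four, it contains a vector outside $\Gamma+T\Pi_j$. Hence every covector on $T\Pi_j$ extends to one that vanishes on $\Gamma$ but not on $\mathcal D$.

We can therefore choose a linear function $\ell$ such that the differential of $\theta=\tau+\ell(\zeta)$ vanishes on $\Gamma$ but not on $\mathcal D$ at the given point. The same holds with $\psi$ in place of $\tau$. Near the point, $\mathcal D\cap\ker d\theta$ is a smooth dilation-invariant distribution. So a basis of $\Gamma$ extends to dilation-invariant fields $e,f$ in this distribution with $d\alpha_i(e,f)>0$ for all $i$. Call $\theta$ a \emph{clock} on a set where such fields exist.

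Choose a short open arc $C_0$ of angles whose closure lies in $\{a>0\}$, with a clock $\theta_0=\psi+\ell_0(\zeta)$. Cover the compact set $\{a\le0\}$ by finitely many open arcs $C_1,\dots,C_p$, disjoint from $C_0$, with clocks $\theta_m=\tau+\ell_m(\zeta)$. For the non-real pair, $p=0$. Take $r>0$ so small that:
\begin{itemize}
\item the tubes $\{|\zeta|<r\}$ around the different planes are disjoint and lie in $\mathcal U$;
\item on $\{\psi\in C_m,\ |\zeta|<r\}$, the function $\theta_m$ is a clock and $d\theta_m(Y)>0$, for $m=0,\dots,p$.
\end{itemize}
The last inequality can be met because $d\theta_m(Y)$ equals $a+O(|\zeta|)$ for $m=0$ and $b+O(|\zeta|)$ for $m\ge1$.

\medskip
\emph{Step 5: a stable field.}
Choose the following smooth non-negative functions:
\begin{itemize}
\item $\chi_m(\psi)$, compactly supported in $C_m$, with $\chi_0\not\equiv0$ and $a+\sum_{m\ge1}\chi_m>0$ everywhere;
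\item $\beta_1,\dots,\beta_p$, of period one and mean one, compactly supported modulo one in disjoint open intervals $T_1,\dots,T_p\subseteq(0,1)$;
\item $\eta(\zeta)$, compactly supported in $\{|\zeta|<r\}$ and equal to one near zero.
\end{itemize}
In the tube around $\Pi_j$, define
\begin{equation}\label{eq:Z}
Z=Y+\eta(\zeta)\Bigl(\sum_{m\ge1}\chi_m(\psi)\,\beta_m(\tau/L)\,\partial_\psi-\Lambda\,\chi_0(\psi)\,a(\psi)\,\partial_\tau\Bigr).
\end{equation}
Do this for every $j$, with common constants $L,\Lambda>0$, and put $Z=Y$ outside the tubes. The first added term makes the plane rotate, and the second contracts the whole space once per turn. The field $Z$ is smooth away from the origin and invariant under $\delta_{e^L}$. I claim that all its trajectories converge to zero if $L$ is small and $\Lambda$ is large.

The added terms either rotate $y_j$ or generate dilations. So they do not affect the ratios among $|y_0|,\dots,|y_k|$ and $|\tilde w|^{1/2}$, and components that are zero stay zero. A trajectory with $y_1=\dots=y_k=0$ follows $Y$ and converges. For any other trajectory, let $y_j$ be the non-zero component with the highest range of growth rates. Then $\zeta\to0$ in the coordinates around $\Pi_j$, so eventually $\eta=1$. It remains to show that $\tau\to-\infty$.

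Let $\gamma_m$ be a periodic primitive of $\beta_m-1$. Lift $\psi$ to the real line and put
\[
\hat\psi=\psi-L\sum_{m\ge1}\frac{\chi_m(\psi)}{b(\psi)}\,\gamma_m(\tau/L).
\]
On $C_m$, $m\ge1$, we have $\dot\tau=b$. Therefore
\[
\frac{d\hat\psi}{dt}=a+\sum_{m\ge1}\chi_m+O(L),
\]
with an error independent of $\Lambda$. Fix $L$ so small that this is at least some $c>0$ for every plane. Then $\psi(t)\ge ct-O(1)$. On $C_0$ we have $\dot\psi=a$, so $\dot\tau=b-\Lambda\chi_0(\psi)\dot\psi$ everywhere. With $\bar\chi_0>0$ denoting the mean of $\chi_0$, it follows that
\[
\tau(t)\le(\max b-\Lambda c\bar\chi_0)\,t+O(1).
\]
This proves the claim for large $\Lambda$.

Let $Z_t$ be the flow of $Z$. The quotient $\mathcal N$ of $\R^{D+|B|}\setminus\{0\}$ by $\delta_{e^L}$ is compact. So every trajectory halves $N$ within a uniformly bounded time, and $\log N$ has a bounded derivative along $Z$. Hence $N$ decays at a uniform exponential rate, and there is $t_0$ with $N(Z_{t_0}z)<N(z)$ for all $z\ne0$. The function
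\[
V_0(z)=\int_0^{t_0}N(Z_tz)\,dt
\]
is smooth and positive, and satisfies $V_0\circ\delta_{e^L}=e^{4L}V_0$ and $dV_0(Z)<0$.

\medskip
\emph{Step 6: making the stable field improving.}
For each plane, consider the open subsets of $\mathcal N$
\[
\Omega_0=\{\psi\in C_0,\ |\zeta|<r\},\qquad
\Omega_m=\{\psi\in C_m,\ |\zeta|<r,\ \tau/L\in T_m\}\quad(m\ge1).
\]
All these sets are pairwise disjoint, and $Z=Y$ outside their union. Within each $\Omega_m$, we have $Z=Y$ outside a compact subset. The clock $\theta_m$ is a well-defined function on $\Omega_m$. By \eqref{eq:Z}, $d\theta_m(Z)=d\theta_m(Y)>0$ there.

Apply Lemma~\ref{lem:corr} on each $\Omega_m$. The resulting maps have disjoint supports and are time-one maps of vector fields. They therefore combine and lift to a diffeomorphism $\Phi$ of $\R^{D+|B|}\setminus\{0\}$ that commutes with $\delta_{e^L}$. The field $\Phi_*Z$ gives every player a positive gain on $\mathcal U$ and equals $Y$ outside $\mathcal U$. So it is improving on $Q\setminus\{0\}$. It lowers $V=V_0\circ\Phi^{-1}$, which is the function required in Step~1.
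\end{proof}

\subsection{Characterization}

The two propositions combine into the main result.

\begin{theorem}\label{thm:main}
Fix any finite set of players and any finite strategy sets. In almost every game, the following holds for every Nash equilibrium $\sigma^*$ at which either
\begin{itemize}
\item[(a)] at most three players randomize, or
\item[(b)] every player who randomizes has at least three pure strategies available.
\end{itemize}
The equilibrium $\sigma^*$ is learnable if and only if it has index $+1$. In that case it is asymptotically stable under a smooth and strict myopic adjustment dynamic.
\end{theorem}

\begin{proof}
The ``only if'' part follows from (F1) and (F2).

For the ``if'' part, we first check that in almost every game, no equilibrium has its Jacobian in the null sets left out by Proposition~\ref{prop:three} and Lemma~\ref{lem:generic}. Fix the supports. A game together with an equilibrium having these supports is determined by the equilibrium and by the coefficients of the payoff functions expanded around it. The equilibrium contributes $D$ parameters, and it forces the $D$ coefficients $g(0)$ to vanish. The entries of $J$ are among the remaining free coefficients. The parameter space thus has the same dimension as the space of games, and it maps smoothly into that space. Such a map sends null sets to null sets. There are finitely many supports.

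Now let $\sigma^*$ have index $+1$. In case (a), Proposition~\ref{prop:three} and \eqref{eq:robust} give a certificate in the reduction to the supports, and Lemma~\ref{lem:expand} extends it to the game. Otherwise at least four players randomize and (b) holds. Every player with $d_i=1$ then has an unused strategy, and Proposition~\ref{prop:many} gives a certificate. Lemma~\ref{lem:moves} completes the proof.
\end{proof}

\begin{corollary}\label{cor:exist}
Suppose that there are at most three players, or that no player has exactly two pure strategies. Then in almost every game the learnable equilibria are exactly those of index $+1$, and at least one exists.
\end{corollary}

\begin{proof}
Every equilibrium satisfies (a) or (b), and the indices sum to $+1$ by (F1).
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Players with two strategies}

The alternative ``(a) or (b)'' cannot be removed from Theorem~\ref{thm:main}, and ``three'' cannot be replaced by ``four'' in (a).

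\begin{example}\label{ex:binary}
Four players have two strategies each. Write their mixed strategies as $x_i\in[-1,1]$, and let $u_i=x_i(Jx)_i$ with
\[
J=\begin{pmatrix}0&4&1&1\\4&0&1&1\\1&1&0&4\\1&1&4&0\end{pmatrix}.
\]
The eigenvalues are $6,2,-4,-4$, so the origin is a regular equilibrium of index $+1$. Every nearby game has a nearby equilibrium of index $+1$ whose Jacobian has positive off-diagonal entries. Center the coordinates at that equilibrium. Near it, all $g_i$ are positive on the positive orthant, so no myopic adjustment dynamic can decrease any coordinate there. The equilibrium is not learnable. \qed
\end{example}

\subsection{Strictly dominated strategies}

One axiom of \citet{crescenzi}, invariance to strictly dominated strategies (ISDS), requires that deleting such strategies leave the set of solutions unchanged. Propositions~\ref{prop:three} and~\ref{prop:many} restrict only the Jacobian, which is unaffected when a strictly dominated strategy is added. The proof of Theorem~\ref{thm:main} therefore gives a statement with no restriction on the numbers of players or strategies.

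\begin{corollary}
For almost every game $G$, the following holds. Let $G^+$ be any game obtained by adding a strictly dominated strategy for each player who has exactly two. Then the learnable equilibria of $G^+$ are the equilibria of $G$ with index $+1$.
\end{corollary}

Together with Example~\ref{ex:binary}, this shows that learnability violates ISDS. It also identifies the repair. Suppose a solution concept satisfies ISDS and agrees with learnability whenever no player has exactly two strategies. Then it selects exactly the equilibria of index $+1$ in almost every game.

\subsection{Domain}

Some genericity beyond regularity is necessary. Hofbauer's example, reproduced by \citet{glp}, is the $3\times3$ pure coordination game. Its completely mixed equilibrium is regular and has index $+1$. It is not learnable, because the common payoff cannot decrease along a myopic adjustment dynamic and is higher at nearby points.

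Theorem~\ref{thm:main} says nothing about the exceptional null set. Nor does it classify the equilibria at which four or more players randomize and some of them have only two strategies. The result is also local, and its dynamics are tailored to the game. It describes what payoff improvement permits, and does not provide one learning rule for all games.

\subsection{Other notions from the existing literature}

Hofbauer proposed both sustainability and learnability as ways to select among equilibria. The first is static and allows the game to be enlarged. The second is dynamic and keeps the game fixed. By Corollary~\ref{cor:exist} and the theorem of \citet{glp}, the two coincide in almost every game with at most three players, and in almost every game in which no player has exactly two strategies. Example~\ref{ex:binary} shows that they differ on an open set of $2\times2\times2\times2$ games.

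\end{document}
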